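\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Energy concentration via null hyperplanes]{On energy concentration at blow-up points for focusing nonlinear waves: a short proof via null hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexakis and Shao proved that, near a singularity of a subconformal focusing wave equation, the rescaled $H^1$-energy between two timelike cones controls the energy in the inner cone.
Their argument is built on a nonlinear Carleman estimate.
We give a short, self-contained proof with no Carleman estimate.
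It uses the fact that the flux of null momentum through a null hyperplane is a square in which the nonlinearity does not appear.
The same proof covers all energy-subcritical powers, and the resulting bound is linear in the energy between the cones.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns singularities of real-valued solutions of
\begin{align}
\label{NLW} \Box \phi + V(t,x) |\phi|^{p-1} \phi = 0, \qquad \Box := -\partial_t^2 + \Delta_x,
\end{align}
where $(t,x) \in \R \times \R^n$, $n \ge 1$, $p > 1$, and $V$ is positive.
Our purpose is to give an elementary proof of the theorem of Alexakis and Shao, \cite{AS}, on how the energy of $\phi$ is spread over a timelike cone ending at a blow-up point.

We begin with some background, for $V \equiv 1$.
The simplest singular solution is a multiple of $|t|^{-2/(p-1)}$.
The integral of its squared gradient over $\{|x| < |t|\}$ is a multiple of $|t|^{-\kappa}$, where
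\begin{align*}
\kappa := 2 - n + \frac{4}{p-1}.
\end{align*}
The power $p$ is \emph{subconformal} if $\kappa > 1$, that is, $(n-1)(p-1) < 4$.
It is \emph{energy-subcritical} if $\kappa > 0$, that is, $(n-2)(p-1) < 4$.
For subconformal $p$, Merle and Zaag, \cite{MZ1, MZ2}, used the Lyapunov functional of \cite{AM} to show that every solution blows up at this rate at noncharacteristic points; later developments are surveyed in \cite{Zaag}.
For $0 < \kappa < 1$, weaker upper bounds were obtained by Killip, Stovall, and Vi\c{s}an, \cite{KSV}, and by Hamza and Zaag, \cite{HZ}.

These results measure the total energy in a cone.
The result of \cite{AS} restricts its location: it cannot all be confined to a strictly narrower cone.
The statement requires the following notation.

\begin{definition}
We write $\nabla = (\partial_t, \nabla_x)$ and $|\nabla \phi|^2 = (\partial_t \phi)^2 + |\nabla_x \phi|^2$, and we set
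\begin{align*}
H := |\nabla \phi|^2 + t^{-2} \phi^2, \qquad F := \frac{V |\phi|^{p+1}}{p+1}.
\end{align*}
\end{definition}

\begin{definition}
For $t_* \neq 0$ and $\gamma > 1$, the annuli and slabs at time $t_*$ are
\begin{align*}
\mc{A}^{\sigma_0, \sigma_1}(t_*) &:= \{ (t_*, x) \mid \sigma_0 |t_*| < |x| < \sigma_1 |t_*| \}, \\
\mc{R}^\sigma_\gamma(t_*) &:= \{ (t,x) \mid \gamma^{-1} < t/t_* < \gamma, \ |x| < \sigma |t| \}.
\end{align*}
\end{definition}

\begin{theorem} \label{thm.main}
Fix $0 < \sigma_0 < \sigma_1 < 1$ and an energy-subcritical $p > 1$, and let
\begin{align*}
\mc{C} := \{ (t,x) \mid -1 < t < 0, \ |x| < \sigma_1 |t| \}.
\end{align*}
Let $V \in C^1(\bar{\mc{C}})$ with $\inf V > 0$, and let $\phi \in C^2(\mc{C})$ solve \eqref{NLW}.
If
\begin{align}
\label{eq.hyp} \limsup_{t \to 0^-} |t|^{\kappa} \int_{\mc{A}^{\sigma_0, \sigma_1}(t)} ( |\nabla \phi|^2 + t^{-2} \phi^2 ) < \delta,
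\end{align}
then for every $\gamma > 1$,
\begin{align}
\label{eq.concl} \limsup_{t_* \to 0^-} |t_*|^{\kappa - 1} \int_{\mc{R}^{\sigma_0}_\gamma(t_*)} ( |\nabla \phi|^2 + t_*^{-2} \phi^2 ) \le C \delta,
\end{align}
where $C$ depends only on $n$, $p$, $\sigma_0$, $\sigma_1$, and $\gamma$.
\end{theorem}

This contains \cite[Theorem 1.5]{AS}, which asserts \eqref{eq.concl} for subconformal $p$ and for some $\gamma > 1$.\footnote{We use the numbering of the arXiv version of \cite{AS}. The range there is printed as $1 \le p < 1 + \frac{4}{n-1}$, but the weights in the statement are defined only for $p > 1$.}
No smallness of $\delta$ is assumed.
We also recover the fixed-time statement \cite[Corollary 1.6]{AS}, again in the larger range of $p$.

\begin{corollary} \label{cor.main}
Let $\sigma_0$, $\sigma_1$, $p$, and $V$ be as in Theorem \ref{thm.main}, and let $\phi \in C^2(\mc{C})$ solve \eqref{NLW}.
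Then
\begin{align*}
\limsup_{t \to 0^-} |t|^\kappa \int_{|x| < \sigma_0 |t|} H \, dx > 0
\quad \Longrightarrow \quad
\limsup_{t \to 0^-} |t|^\kappa \int_{\mc{A}^{\sigma_0, \sigma_1}(t)} H > 0.
\end{align*}
\end{corollary}

\begin{remark}
Theorem \ref{thm.main} does not extend to $\kappa = 0$.
For $n = 4$, $p = 3$, and $V \equiv 1$, Hillairet and Rapha\"el, \cite[Theorem 1.1]{HR}, constructed a smooth solution for which $(\phi - \lambda^{-1} W(\cdot / \lambda), \partial_t \phi)$ converges in $\dot{H}^1 \times L^2$ as $t \to 0^-$.
Here $W$ is the ground state and $\lambda(t) = o(|t|)$.
This solution satisfies \eqref{eq.hyp} for every $\delta > 0$, while the left-hand side of \eqref{eq.concl} is at least $(\gamma - \gamma^{-1}) \| \nabla_x W \|_{L^2}^2$.
\end{remark}

\subsection{Estimates on Null Hyperplanes}

The obstacle to a direct energy estimate is that the energy density $\frac{1}{2} |\nabla \phi|^2 - F$ has no sign.
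In \cite{AS}, the only earlier proof known to us, this is overcome by first bounding $F$ with the Carleman estimate of \cite{ASuc}.
That estimate is applied outside two different null cones, through a limiting argument.
It produces boundary terms with singular weights, which are treated by averaging over a family of timelike cones.
The gradient is then recovered from an energy estimate in a suitably selected cone.

We estimate the gradient directly.
For a unit vector $\omega \in \R^n$, let
\begin{align}
\label{eq.uL} u := t - \omega \cdot x, \qquad L := \partial_t + \omega \cdot \nabla_x.
\end{align}
When $V$ is constant, translation along $L$ gives a conservation law.
Its flux through a null hyperplane $\{u = c\}$ is exactly $(L\phi)^2$, whatever the nonlinearity.
Such a hyperplane cuts all the way across a timelike cone.
Hence the integral of $(L\phi)^2$ over the cut is bounded by a constant plus what has crossed the side of the cone, and the latter is controlled by \eqref{eq.hyp}.
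Summing over $2n$ directions $\omega$ gives the whole gradient.
A nonconstant $V$ creates a lower-order error, for which a rough bound on $F$ suffices.

The individual tools are classical.
The positivity of the null flux is the null energy condition for a scalar field; see \cite[Sect.~4.3]{HE} for energy conditions.
Wei and Yang, \cite{WY}, used fluxes through null hyperplanes to prove decay for defocusing waves.
The rough bound on $F$ combines the virial computation of Levine, \cite{Lev}, with the test function method, \cite{MP}; related bounds appear in \cite{AM, KSV, MZ1}.
Our contribution is the observation that the null flux can replace the Carleman estimate in this problem.
Apart from Poincar\'e's inequality on a ball, the proof of Theorem \ref{thm.main} uses no outside result.

The Carleman method also gives estimates that are local in time, and from these a decay theorem for global solutions, \cite[Theorems 1.7, 1.9, 1.10]{AS}.
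We neither use nor reprove those results.

\section{The Main Estimates} \label{sec.est}

Throughout this section, the hypotheses of Theorem \ref{thm.main} are in force.
Replace $\phi$ and $V$ by $\lambda^{2/(p-1)} \phi(-\lambda t, \lambda x)$ and $V(-\lambda t, \lambda x)$.
This reverses time, and it preserves the equation and the values of the upper limits in \eqref{eq.hyp} and \eqref{eq.concl}.
Taking $\lambda > 0$ small, we may thus work on $\mc{C}^+ := \{ 0 < t < 1, \ |x| < \sigma_1 t \}$ and assume
\begin{align}
\label{eq.norm} \int_{\mc{A}^{\sigma_0, \sigma_1}(t)} H \le \delta t^{-\kappa} \quad (0 < t < 1), \qquad |\nabla \log V| \le \frac{p-1}{4}.
\end{align}

Integrals with no domain or measure indicated are over $\mc{C}^+$.
Constants $C$, and those implicit in $\lesssim$, depend only on $n, p, \sigma_0, \sigma_1, \gamma$; constants $C_V$ may also depend on $V$.
Estimates involving the parameter $\tau > 0$ are asserted for all sufficiently small $\tau$, with a threshold that may depend on $\phi$, $V$, and $\delta$.
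In particular, every term that is $o(\tau^{-\kappa})$ is $\lesssim \delta \tau^{-\kappa}$.
Since $\kappa > 0$, this includes every finite term independent of $\tau$.

\subsection{Two Integral Identities}

For functions $v, w$ and a constant vector field $X$, define
\begin{align*}
Q(v,w) &:= \partial_t v \, \partial_t w - \nabla_x v \cdot \nabla_x w, \\
T(w,X) &:= X\phi \cdot Q(\phi, w) - Xw \cdot \left[ \tfrac{1}{2} Q(\phi,\phi) + F \right].
\end{align*}
Thus $T(w,X)$ is the stress-energy tensor evaluated on $dw$ and $X$; note that it is linear in $\nabla w$.
With $u$ and $L$ as in \eqref{eq.uL}, we have $Q(\phi, u) = L\phi$ and $Lu = 0$.
Hence
\begin{align}
\label{eq.T} T(u, L) = (L\phi)^2, \qquad \text{while} \qquad T(t, \partial_t) = \tfrac{1}{2} |\nabla \phi|^2 - F =: e.
\end{align}

By \eqref{NLW}, $\int [ Q(\phi, v) + V |\phi|^{p-1} \phi v ] = 0$ for all $v \in C^1_c(\mc{C}^+)$.
Given $w \in C^2_c(\mc{C}^+)$, we take $v = w\phi$ and $v = w X\phi$, and we observe that
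\begin{align*}
Q(\phi, w\phi) &= w Q(\phi,\phi) + \tfrac{1}{2} Q(\phi^2, w), \\
Q(\phi, w X\phi) &= X\phi \cdot Q(\phi, w) + \tfrac{1}{2} w X [ Q(\phi,\phi) ], \\
V |\phi|^{p-1} \phi \, X\phi &= XF - F \, X \log V.
\end{align*}
One integration by parts in each case gives
\begin{align}
\label{eq.virial} \int w \, [ Q(\phi,\phi) + (p+1) F ] &= -\frac{1}{2} \int \phi^2 \, \Box w, \\
\label{eq.momentum} \int T(w, X) &= \int w F \, X \log V.
\end{align}

We now fix the cut-offs from which $w$ will be built.
Let $a < b$ trisect the interval $(\sigma_0, \sigma_1)$, and choose smooth functions $\chi_0, \zeta_0, \theta$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\chi_0 = 1$ on $[0,a]$, and $\chi_0 = 0$ on $[b, \infty)$.
\item $\zeta_0 = 1$ on $[a,b]$, and $\zeta_0$ has compact support in $(\sigma_0, \sigma_1)$.
\item $\theta = 1$ on $[0, \frac{1}{2}]$, and $\theta = 0$ on $[\frac{3}{4}, \infty)$.
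\end{itemize}
Set $\chi := \theta(t) \chi_0(|x|/t)$ and $\zeta := \theta(t) \zeta_0(|x|/t)$.
Their derivatives of order $k$ are $O(t^{-k})$.
To cut off the vertex, we use
\begin{align*}
\psi(s) := \left( 1 - \frac{\tau}{s} \right)_+^m \quad (s > 0), \qquad m := \frac{2(p+1)}{p-1} = n + \kappa.
\end{align*}
This function is nondecreasing, takes values in $[0,1]$, and vanishes for $s \le \tau$.
Since $m - 2 = \frac{2m}{p+1} > 0$, it is $C^2$, and
\begin{align}
\label{eq.psi} \psi'(s) = \frac{m\tau}{s^2} \left( 1 - \frac{\tau}{s} \right)_+^{m-1} \lesssim s^{-1}, \qquad |\psi''(s)| \lesssim s^{-2} \psi(s)^{\frac{2}{p+1}}.
\end{align}

\subsection{Preliminary Estimates}

First, we bound the errors that arise when a derivative falls on $\chi$.
Let $S \subset \mc{C}^+$ be the support of $\nabla \chi$.

\begin{proposition} \label{prop.side}
For small $\tau$,
\begin{align*}
B(\tau) := \int_{S \cap \{t > \tau\}} t^{-1} (H + F) \lesssim \delta \tau^{-\kappa}.
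\end{align*}
\end{proposition}

\begin{proof}
The function $w = t^{-1} \psi(t) \zeta$ is supported in the annuli, and it satisfies $0 \le w \le t^{-1}$ and $|\Box w| \lesssim t^{-3}$.
By \eqref{eq.virial} and \eqref{eq.norm},
\begin{align*}
\int w (H + F) \lesssim \int_\tau^1 t^{-1} \int_{\mc{A}^{\sigma_0, \sigma_1}(t)} H \, dx \, dt \lesssim \delta \tau^{-\kappa}.
\end{align*}
On $S \cap \{2\tau < t < \frac{1}{2}\}$ we have $w \ge 2^{-m} t^{-1}$.
The set $S \cap \{t \ge \frac{1}{2}\}$ is compact in $\mc{C}^+$, so it contributes a constant.
Thus $B(2\tau) \lesssim \delta \tau^{-\kappa}$, and we replace $\tau$ by $\tau/2$.
\end{proof}

Now suppose that $|X| \le 2$, and that $g \in C^2(\mc{C}^+)$ takes values in $[0,1]$ and vanishes for $t \le \tau/2$.
We have $T(g\chi, X) = \chi T(g,X) + g T(\chi, X)$, where $T(\chi, X)$ is supported in $S$ and $|T(\chi,X)| \lesssim t^{-1}(H+F)$.
Hence \eqref{eq.momentum} with $w = g\chi$, together with the bound for $B(\tau/2)$, yields
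\begin{align}
\label{eq.flux} \int \chi \, T(g,X) \le \int \chi g F \, |X \log V| + C \delta \tau^{-\kappa}.
\end{align}

The next estimate handles the integral on the right-hand side.
When $V$ is constant, it is not needed for Theorem \ref{thm.main}.

\begin{proposition} \label{prop.rough}
For small $\tau$,
\begin{align*}
\int_{\mc{C}^+ \cap \{t > \tau\}} \chi F \lesssim \delta \tau^{-\kappa}.
\end{align*}
\end{proposition}

\begin{proof}
Write $\psi = \psi(t)$.
As $\psi \ge 2^{-m}$ for $t \ge 2\tau$, it suffices to bound the finite quantity $I := \int \psi \chi F$.
Since
\begin{align*}
Q(\phi,\phi) + (p+1) F + 2e = 2 (\partial_t \phi)^2 + (p-1) F,
\end{align*}
the identity \eqref{eq.virial} with $w = \psi \chi$ gives
\begin{align}
\label{eq.I} (p-1) I \le 2 \int \psi \chi e + \frac{1}{2} \int \phi^2 ( 2 \psi' \partial_t \chi - \psi \Box \chi ) + \frac{1}{2} \int \psi'' \chi \phi^2.
\end{align}

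For the first term, apply \eqref{eq.flux} with $X = \partial_t$ and $g(t) = \int_0^t \psi(s) \, ds \le \psi(t)$.
Then $T(g, \partial_t) = \psi e$, so by \eqref{eq.norm} this term is at most $\frac{p-1}{2} I + C \delta \tau^{-\kappa}$.
The second term is $\lesssim B(\tau)$, because the coefficient of $\phi^2$ is $O(t^{-2})$ and vanishes outside $S \cap \{t > \tau\}$.
For the third, \eqref{eq.psi} and Young's inequality with exponents $\frac{p+1}{2}$ and $\frac{p+1}{p-1}$ give
\begin{align*}
\tfrac{1}{2} |\psi''| \phi^2 \le C_V t^{-2} (\psi F)^{\frac{2}{p+1}} \le \tfrac{p-1}{4} \psi F + C_V t^{-n-\kappa}.
\end{align*}
We multiply this by $\chi$ and integrate over $\mc{C}^+ \cap \{t > \tau\}$.
Altogether, \eqref{eq.I} becomes
\begin{align*}
\frac{p-1}{4} I \le C \delta \tau^{-\kappa} + C_V \int_\tau^1 t^{-\kappa} \, dt,
\end{align*}
and the last term is $o(\tau^{-\kappa})$.
\end{proof}

\section{Proofs of the Main Results}

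We keep the normalization and the notation of Section \ref{sec.est}.

\subsection{Proof of Theorem \ref{thm.main}}

Let $u$ and $L$ be as in \eqref{eq.uL}.
Because $\sigma_1 < 1$, the function $u$ is comparable to $t$ on $\mc{C}^+$:
\begin{align}
\label{eq.ut} (1 - \sigma_1) t < u < 2t.
\end{align}
In particular, $g = \psi(u)$ vanishes for $t \le \tau/2$.
By \eqref{eq.T}, $T(g, L) = \psi'(u) (L\phi)^2$.
Thus \eqref{eq.flux} with $X = L$, followed by Proposition \ref{prop.rough}, gives
\begin{align}
\label{eq.null} \int \chi \, \psi'(u) (L\phi)^2 \lesssim \int_{\mc{C}^+ \cap \{t > \tau/2\}} \chi F + \delta \tau^{-\kappa} \lesssim \delta \tau^{-\kappa}.
\end{align}

Given a small $t_* > 0$, choose $\tau = (1 - \sigma_1) t_* / (2\gamma)$.
On $\mc{R}^{\sigma_1}_\gamma(t_*)$, we have $2\tau < u < 2\gamma t_*$ by \eqref{eq.ut}, and hence $\psi'(u) \gtrsim t_*^{-1}$ by \eqref{eq.psi}.
Elsewhere, $\psi'(u) \ge 0$.
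Now let $\omega$ run over the coordinate vectors of $\R^n$ and their negatives.
The squares $(L\phi)^2$ add up to $2n (\partial_t \phi)^2 + 2 |\nabla_x \phi|^2$, so summing \eqref{eq.null} yields
\begin{align}
\label{eq.grad} \int_{\mc{R}^{\sigma_1}_\gamma(t_*)} \chi |\nabla \phi|^2 \lesssim \delta t_*^{1-\kappa}.
\end{align}

Finally, for $t \le \frac{1}{2}$, the function $\chi \phi(t, \cdot)$ has compact support in the ball $\{|x| < \sigma_1 t\}$ and equals $\phi(t, \cdot)$ for $|x| \le \sigma_0 t$.
Poincar\'e's inequality $\| \chi \phi \|_{L^2_x} \lesssim t \| \nabla_x (\chi \phi) \|_{L^2_x}$ therefore implies
\begin{align}
\label{eq.poincare} \int_{|x| < \sigma_1 t} H \, dx \lesssim \int_{|x| < \sigma_1 t} \chi |\nabla \phi|^2 \, dx + \int_{\mc{A}^{\sigma_0, \sigma_1}(t)} H.
\end{align}
Integrating over $\gamma^{-1} t_* < t < \gamma t_*$, and using \eqref{eq.grad} and \eqref{eq.norm}, we obtain
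\begin{align*}
\int_{\mc{R}^{\sigma_1}_\gamma(t_*)} H \lesssim \delta t_*^{1-\kappa}.
\end{align*}
Since $t$ is comparable to $t_*$ on this slab, \eqref{eq.concl} follows. \qed

\subsection{Proof of Corollary \ref{cor.main}}

We prove the contrapositive, so suppose that \eqref{eq.hyp} holds for every $\delta > 0$.
Consider the continuous functions
\begin{align*}
E(t) := \int_{|x| < \sigma_1 t} \chi e \, dx, \qquad y(t) := t^\kappa \int_{|x| < \sigma_1 t} \chi |\nabla \phi|^2 \, dx.
\end{align*}
Taking $X = \partial_t$ and $w = g(t) \chi$ in \eqref{eq.momentum}, with $g \in C^2_c(0,1)$ arbitrary, we find
\begin{align*}
E'(t) = \int_{|x| < \sigma_1 t} [ T(\chi, \partial_t) - \chi F \, \partial_t \log V ] \, dx.
\end{align*}
As $E$ vanishes near $t = 1$, Propositions \ref{prop.side} and \ref{prop.rough} give $\limsup_{t \to 0} t^\kappa |E(t)| \lesssim \delta$.
Moreover, \eqref{eq.grad} gives $\liminf_{t \to 0} y(t) \lesssim \delta$.
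Neither limit depends on the factor $\lambda$ chosen in Section \ref{sec.est}, because $\chi = \chi_0(|x|/t)$ for small $t$.
Since $\delta$ is arbitrary, both limits vanish.

The Sobolev embedding $H^1 \hookrightarrow L^{p+1}$ on a ball, rescaled, reads
\begin{align*}
t^\kappa \int_{|x| < \sigma_1 t} |\phi|^{p+1} \, dx \lesssim \left( t^\kappa \int_{|x| < \sigma_1 t} H \, dx \right)^{\frac{p+1}{2}}.
\end{align*}
Combining this with $|\nabla \phi|^2 = 2e + 2F$ and \eqref{eq.poincare}, we get
\begin{align*}
y(t) \le o(1) + C_V \, y(t)^{\frac{p+1}{2}} \qquad \text{as } t \to 0.
\end{align*}
Hence, for each small $\varepsilon > 0$, the function $y$ omits the value $\varepsilon$ near $t = 0$.
As $y$ is continuous and $\liminf_{t \to 0} y(t) = 0$, it follows that $y(t) \to 0$.
By \eqref{eq.poincare}, we conclude that $t^\kappa \int_{|x| < \sigma_1 t} H \, dx \to 0$. \qed

\end{document}
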